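# Timelike splitting of Finsler spacetimes without a measure or the Berwald condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the timelike splitting theorem for timelike geodesically complete Finsler spacetimes with an arbitrary direction-dependent weight, for all $N\in(-\infty,1)\cup[n,\infty]$. This includes the unweighted condition $\mathrm{Ric}\ge0$. In the globally hyperbolic case we show, with no Berwald assumption, that the spacetime is an open subset of a product. It is the whole product if the Cartan tensor is bounded. It has full measure if the weight comes from a measure and $n\le N<\infty$. In general it can be a proper subset: we construct a globally hyperbolic Finsler spacetime with $\mathrm{Ric}\ge0$ and a complete timelike line that does not split.

## 1. Introduction

### Setting

As in [COO], a *Finsler spacetime* is a connected manifold $M$ of dimension $n\ge2$ with a time orientation and a positively 2-homogeneous function $L\in C^\infty(TM\setminus0)$ whose fibre Hessian $g_v$ has signature $(-,+,\dots,+)$. Let $\Omega$ be the future timelike cone. Put $F=\sqrt{-2L}$ on $\overline\Omega$ and $\mathcal U=\{v\in\Omega:F(v)=1\}$.

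We write $\gamma_v$ for the maximal geodesic with initial vector $v$, $\mathbf L$ for $F$-length, and $\tau$ for the time separation. A *line* is a timelike geodesic $\eta:\mathbb R\to M$ with $\tau(\eta(s),\eta(t))=t-s$ for $s<t$. Its Busemann function is
$$b(x)=\lim_{t\to\infty}\big(t-\tau(x,\eta(t))\big).$$

A *weight* is any function $\psi\in C^\infty(\mathcal U)$. With primes denoting derivatives along the geodesic flow, set, following [LMO1],
$$\mathrm{Ric}_N=\mathrm{Ric}+\psi''-\frac{(\psi')^2}{N-n}\qquad\text{on }\mathcal U.$$
For $N=\infty$ the last term is omitted. The condition $\mathrm{Ric}_n\ge0$ means $\psi'=0$ and $\mathrm{Ric}\ge0$. A smooth positive measure $\mathfrak m$ defines a weight $\psi_{\mathfrak m}$ by $\mathfrak m=e^{-\psi_{\mathfrak m}(v)}\sqrt{|\det g_v|}\,dx$. In general the weight $\psi=0$ does not come from a measure.

### Previous results

The Lorentzian splitting theorem is due to Eschenburg [E], to Galloway [G] under global hyperbolicity alone, and to Newman [N] under timelike geodesic completeness alone. Case [C] and Woolgar–Wylie [WW] proved weighted versions. At $N=1$ only a warped product splitting holds [WW]. Lu–Minguzzi–Ohta [LMO2] treated certain Berwald spacetimes.

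The best Finsler result I know of is that of Caponio–Ohanyan–Ohta [COO, Theorem 1.1]. They show that a line splits the metric $g_{\nabla(-b)}$ and the measure under the following assumptions:

- $\psi=\psi_{\mathfrak m}$ and $\mathrm{Ric}_N\ge0$ for some $N\in(-\infty,0)\cup[n,\infty]$, with a weighted completeness condition if $N\notin[n,\infty)$;
- $M$ is timelike geodesically complete, or is both Berwald and globally hyperbolic.

They point out that their method does not cover the unweighted case, general weights, or $N\in[0,1)$.

### New results

Fix a line $\eta$ and $N\in(-\infty,1)\cup[n,\infty]$. Since $\mathrm{Ric}_n\le\mathrm{Ric}_{n+1}$, we may and do replace $N=n$ by $N=n+1$. Put $\nu=(N-1)/(N-n)>0$, with $\nu=1$ for $N=\infty$. We use two conditions.

**(C)** No future- or past-inextendible timelike half-geodesic of finite length lies in the closure of a diamond $J^+(p)\cap J^-(q)$.

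**(W)** For some $\epsilon$ with $\epsilon^2<\nu$, the function $\mu=e^{2(\epsilon-1)\psi/(n-1)}$ has the following property. Let $\zeta_j$ be unit-speed maximizing segments with one endpoint on $\eta$. If their lengths tend to $\infty$ and their velocities at the other endpoint converge in $\mathcal U$, then $\int\mu(\dot\zeta_j)\to\infty$.

Timelike geodesic completeness and global hyperbolicity each imply (C).

Condition (W) is automatic if $n\le N<\infty$ (take $\epsilon=1$), or if $\psi$ is bounded above (take $\epsilon=0$). By Fatou's lemma it also holds if $\int\mu=\infty$ along every inextendible maximizing timelike half-geodesic. In the timelike complete case it therefore follows from the weighted completeness condition of [COO]. See Remark 6 for the other case.

**Theorem A.** *Let $(M,L)$ be a Finsler spacetime with a line $\eta$ and an arbitrary weight $\psi$. Assume $\mathrm{Ric}_N\ge0$, (C) and (W). Then $b$ is finite and smooth on all of $M$, and $V=\nabla(-b)$ is a unit timelike field with $D^VV=0$. There are a connected Riemannian manifold $(\Sigma,h)$ and an isometry of $(M,g_V)$ onto an open set*
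$$\{(t,x):t_-(x)<t<t_+(x)\}\subset(\mathbb R\times\Sigma,\,-dt^2+h),\qquad -\infty\le t_-<t_+\le\infty,$$
*under which $b=t$, $V=\partial_t$, and $\psi\circ V$ is independent of $t$. In particular, if $\psi=\psi_{\mathfrak m}$, then $\mathfrak m=dt\otimes\mathfrak n$ for a smooth measure $\mathfrak n$ on $\Sigma$.*

We say that $M$ *splits* if this open set is all of $\mathbb R\times\Sigma$.

Let $C_v$ be the third fibre derivative of $L$. The *Cartan tensor is bounded* if, for some constant $\Lambda$,
$$|C_v(w,w,w)|\le\Lambda\, g_v(w,w)^{3/2}\qquad\text{whenever }v\in\mathcal U,\ g_v(v,w)=0.\tag{1}$$
All Berwald spacetimes satisfy (1). Unlike the Berwald condition, (1) is preserved by conformal changes and by arbitrary changes of the Finsler structure over a compact subset of $M$ (Lemma 5).

**Theorem B.** *Assume the hypotheses of Theorem A.*

*(a) If $M$ is timelike geodesically complete, then it splits.*

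*(b) If the Cartan tensor is bounded, then $M$ splits. If $M$ is also globally hyperbolic, then $(\Sigma,h)$ is complete.*

*(c) If $M$ is globally hyperbolic, $\psi=\psi_{\mathfrak m}$ and $n\le N<\infty$, then $(\mathbb R\times\Sigma)\setminus M$ has measure zero. If also $n=2$, then $M$ splits.*

**Theorem C.** *For every $n\ge2$ there is a globally hyperbolic Finsler spacetime with $\mathrm{Ric}\ge0$ on $\mathcal U$ and a line, for which $(M,g_V)$ is Minkowski space with $\{t\ge0,\ x^1\ge0\}$ removed.*

Thus Newman's theorem extends to all Finsler spacetimes, while Galloway's does not, and the open set in Theorem A cannot in general be replaced by the product. I do not know whether the null set in Theorem B(c) can be nonempty when $n\ge3$.

The proof of Theorem A uses the ellipticity of the $p$-d'Alembertian, as in [BGMOS, COO]. We apply the operator only to solutions of the eikonal equation, and in non-divergence form. There the weight is a lower-order term, so no measure or integrated Bochner formula is needed. Regularity then comes from elliptic theory. The argument is local and does not require complete asymptotes.

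## 2. Preliminaries

We use the following standard facts; see [M1, M2, M3, LMO1, LMO2]. Our hypotheses are invariant under time reversal, $L(v)\mapsto L(-v)$, and we use time duals freely.

**Legendre transform.** For $v\in\mathcal U$ put $v^\flat=-g_v(v,\cdot)$. Then $v^\flat(w)\ge F(w)$ for future causal $w$, with equality only if $w\in\mathbb R_+v$. The map $v\mapsto v^\flat$ is a diffeomorphism onto $\{F^*=1\}$, where $F^*(x,p)$ is the smooth 1-homogeneous dual of $F$. Its inverse is $v^i=F^*_{p_i}$. The matrix $-F^*_{p_ip_j}$ is positive semidefinite with kernel $\mathbb Rp$.

**Causality.** The relation $\ll$ is open, and $\tau$ is lower semicontinuous and satisfies the reverse triangle inequality. Maximizing causal curves are reparametrized geodesics. A maximizing timelike geodesic on $[0,\ell]$ has no pair of conjugate points in $[0,\ell)$. Under global hyperbolicity, $\tau$ is finite and continuous, maximizers exist, and no inextendible causal half-curve lies in a compact set.

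**Limit curves.** Parametrize causal curves by the arclength of a complete auxiliary Riemannian metric. A sequence with convergent initial points has a subsequence converging locally uniformly to a causal curve. If the auxiliary lengths diverge, the limit is inextendible and is not constant on any interval. The length $\mathbf L$ is upper semicontinuous under this convergence.

**Eikonal functions.** Call a smooth function $f$ *eikonal* if $df=X^\flat$ for a field $X$ with values in $\mathcal U$. In the notation of [COO], $X=\nabla(-f)$. The integral curves of $X$ are geodesics. The endomorphism $B=D^XX$ has components
$$B^i_j=\partial_jX^i+G^i_j(X),$$
where the nonlinear connection $G^i_j$ is smooth on $TM\setminus0$ and 1-homogeneous. This $B$ is also the Levi-Civita derivative of $X$ for $g_X$. It is $g_X$-symmetric, $BX=0$, and $(\operatorname{tr}B)'=-\operatorname{tr}B^2-\mathrm{Ric}(X)$.

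Put $\theta=\operatorname{tr}B-\psi'(X)$, and let $B_0$ be the trace-free part of $B|_{X^\perp}$. The last identity becomes the weighted Raychaudhuri equation (cf. [WW, LMO1])
$$-\theta'=|B_0|^2+\mathrm{Ric}_N(X)+\frac{\theta^2+2\theta\psi'+\nu(\psi')^2}{n-1}.\tag{2}$$
If $\mathrm{Ric}_N\ge0$, then with $c=(1-\epsilon^2/\nu)/(n-1)>0$ we get
$$\Big(\frac\theta\mu\Big)'\le-\frac{\theta^2+2\epsilon\theta\psi'+\nu(\psi')^2}{(n-1)\mu}\le-c\mu\Big(\frac\theta\mu\Big)^2.$$
Consequently, if $\theta$ is defined along a geodesic on $[0,r)$, then
$$-\theta(0)\le\frac{\mu(0)}{c\int_0^r\mu}.\tag{3}$$
Indeed, if $\theta(0)<0$, then $-\mu/\theta$ stays positive and has derivative at most $-c\mu$.

**Lemma 1.** *In a chart there are smooth functions $a^{ij},a^0$ on $\{F^*=1\}$, with $(a^{ij})$ positive definite, such that every eikonal $f$ satisfies*
$$-\theta=Qf:=a^{ij}(x,df)f_{ij}+a^0(x,df).$$

*Proof.* Since $X^i=F^*_{p_i}(x,df)$,
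$$\theta=F^*_{p_ip_j}f_{ij}+F^*_{p_ix^i}+G^i_i(X)-\psi'(X).$$
Here $\psi'$ is a fixed smooth function on $\mathcal U$, so the last term involves no second derivative of $f$. Differentiating $F^*(x,df)=1$ along $X$ gives $X^iX^jf_{ij}+X^iF^*_{x^i}=0$. We may therefore take
$$a^{ij}=-F^*_{p_ip_j}+X^iX^j,\qquad a^0=X^iF^*_{x^i}-F^*_{p_ix^i}-G^i_i(X)+\psi'(X).$$
The kernel of $-F^*_{pp}$ is $\mathbb Rp$ and $p(X)=1$, so $(a^{ij})$ is positive definite. ∎

## 3. Calibrated vectors

In Sections 3–6 we assume the hypotheses of Theorem A. For $t>0$ put
$$b_t^+(x)=t-\tau(x,\eta(t)),\qquad b_t^-(x)=\tau(\eta(-t),x)-t,$$
with the conventions $b_t^+(x)=+\infty$ if $x\not\le\eta(t)$ and $b_t^-(x)=-\infty$ if $\eta(-t)\not\le x$. By the reverse triangle inequality, $b_t^+\downarrow b^+=b$ and $b_t^-\uparrow b^-$, and $b^-\le b^+$. Each of these functions $u$ satisfies $u(y)\ge u(x)+\mathbf L(\sigma)$ for every causal curve $\sigma$ from $x$ to $y$.

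Call $v\in\mathcal U$ *calibrated* if, for some $b_0\in\mathbb R$ and all small $|s|$,
$$b^+(\gamma_v(s))=b^-(\gamma_v(s))=b_0+s.\tag{4}$$
The vector $\dot\eta(0)$ is calibrated. The next lemma adapts the co-ray arguments of [GH, LMO2].

**Lemma 2.** *Let $v\in\mathcal U_x$ be calibrated and let $K$ be a neighbourhood of $v$ in $\mathcal U$. For all $z$ close to $x$ and all large $t$, there is a maximizing timelike geodesic from $z$ to $\eta(t)$. Every such geodesic has its initial unit velocity in $K$, and the lengths tend to $\infty$ uniformly in $z$. The time dual also holds.*

*Proof.* By (4), a neighbourhood of $x$ lies in $I^+(\eta(-T))\cap I^-(\eta(T))$ for some $T$. There $t-T\le\tau(z,\eta(t))<\infty$ for $t\ge T$.

*Step 1.* Let $z_j\to x$ and $t_j\to\infty$. Let $\sigma_j$ be causal curves from $z_j$ to $\eta(t_j)$ with $\tau(z_j,\eta(t_j))-\mathbf L(\sigma_j)\to0$. Their auxiliary lengths diverge. We claim that for any limit curve $\sigma$, the arc $\sigma|_{[0,1]}$ is an initial arc of $\gamma_v$.

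For small $s>0$ we eventually have $z_j\ll\gamma_v(s)$. Hence $\limsup b^+_{t_j}(z_j)\le b_0+s$, and so $\limsup b^+_{t_j}(z_j)\le b_0$. Now fix a small $s>0$ and put $p=\gamma_v(-s)$. Then
$$b_0-s+\tau(p,\sigma_j(1))\le b^-(\sigma_j(1))\le b^+_{t_j}(\sigma_j(1))\le b^+_{t_j}(z_j)+\mathbf L(\sigma_j|_{[0,1]})+o(1).$$
By semicontinuity, $\tau(p,\sigma(1))\le s+\mathbf L(\sigma|_{[0,1]})$. So $\gamma_v|_{[-s,0]}$ followed by $\sigma|_{[0,1]}$ is maximizing, and is therefore an unbroken geodesic. This proves the claim.

*Step 2.* For fixed $(z,t)$, let $\sigma_{z,t}$ be any limit curve of a maximizing sequence from $z$ to $\eta(t)$. Every maximizer is such a curve. By semicontinuity, the initial segments of $\sigma_{z,t}$ are maximizing and have length at most $\tau(z,\eta(t))$. Thus $\sigma_{z,t}$ is a reparametrized causal geodesic. It is either a maximizer ending at $\eta(t)$, or is inextendible, of finite length, and contained in the closure of $J^+(z)\cap J^-(\eta(t))$.

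Let $(z_j,t_j)\to(x,\infty)$. By Step 1 and a diagonal choice, a subsequence of $\sigma_{z_j,t_j}|_{[0,1]}$ converges to an initial arc of $\gamma_v$. Geodesics depend continuously on their initial data, so the initial directions converge to that of $v$. Hence, for $z$ near $x$ and $t$ large, $\sigma_{z,t}$ is timelike with initial unit velocity in $K$. Condition (C) now excludes the inextendible alternative. ∎

**Lemma 3.** *If $v\in\mathcal U_x$ is calibrated, then (4) holds on the whole domain of $\gamma_v$.*

*Proof.* Take $0<s<s'$ in the domain. By Lemma 2, unit-speed maximizers $\zeta_t$ from $x$ to $\eta(t)$ converge to $\gamma_v$ on $[0,s']$. For large $t$ we have $\gamma_v(s)\ll\zeta_t(s')$, and so
$$b_t^+(\gamma_v(s))\le b_t^+(\zeta_t(s'))=b_t^+(x)+s'.$$
Letting $t\to\infty$ and then $s'\downarrow s$ gives $b^+(\gamma_v(s))\le b_0+s\le b^-(\gamma_v(s))$. The case $s<0$ is dual. ∎

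## 4. Local rigidity

**Proposition 4.** *Let $v\in\mathcal U_x$ be calibrated. Near $x$ we have $b^+=b^-$, and this function is smooth and eikonal. Its field $V$ satisfies $D^VV=0$ and $\psi'(V)=0$.*

*Proof.* We work in a small coordinate ball $U$ about $x$, with a small compact neighbourhood $K$ of $v$, such that Lemma 2 and its dual apply on $U$. On $K^\flat$ the coefficients of $Q$ are Lipschitz and uniformly elliptic.

*Step 1: support functions.* For $z\in U$ and large $t$, let $\zeta:[0,\ell]\to M$ be a unit-speed maximizer from $z$ to $\eta(t)$. For $0<r<\ell$, the points $z$ and $\zeta(r)$ are not conjugate. The lengths of the geodesics near $\zeta|_{[0,r]}$ that end at $\zeta(r)$ thus define a smooth function $d_r\le\tau(\cdot,\zeta(r))$ of the initial point. The function
$$f_r=b_t^+(z)+r-d_r$$
is eikonal near $z$, by the first variation formula. It satisfies $f_r\ge b_t^+$ with equality at $z$, and $df_r(z)=\dot\zeta(0)^\flat\in K^\flat$. We use two values of $r$.

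First fix $r_0>0$ so small that the map $w\mapsto(\text{base point of }w,\exp w)$ is a diffeomorphism near $r_0v$. After shrinking $K$ and $U$, the functions $f_{r_0}$ are defined on all of $U$, with first and second derivatives bounded by a constant $C_0$ independent of $z$ and $t$. So the $b_t^+$ are uniformly Lipschitz and uniformly semiconcave on $U$. Dually, the $b_t^-$ are uniformly Lipschitz and semiconvex. The convergence $b_t^\pm\to b^\pm$ is therefore locally uniform, and the limits inherit these properties.

Second, choose $r<\ell$ with $\int_0^r\mu\ge\frac12\int_0^\ell\mu$, and put $f^+=f_r$. As there are no conjugate points, the corresponding $\theta$ is defined along $\zeta|_{[0,r)}$. The dual construction gives a smooth eikonal function $f^-\le b_t^-$ with equality at $z$ and $df^-(z)\in K^\flat$. By (3), (W) and the compactness of $K$,
$$Qf^+(z)\le\varepsilon_t,\qquad Qf^-(z)\ge-\varepsilon_t,\tag{5}$$
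where $\varepsilon_t\to0$ as $t\to\infty$, independently of $z\in U$.

*Step 2: $b^+=b^-$ on $U$.* We use Hopf's barrier. The function $u=b^+-b^-$ is continuous and nonnegative, and $u(x)=0$. Suppose $u\not\equiv0$. Then there is a closed ball $B_1\subset U$, with centre $y$, on which $u$ vanishes at exactly one point $x_1$, and $x_1\in\partial B_1$. Let $B_2\subset U$ be a closed ball centred at $x_1$ with $y\notin B_2$, and set
$$\varphi(z)=e^{-A|z-y|^2}-e^{-A|x_1-y|^2}.$$
Given $A>0$, choose $\delta>0$ so small that $\delta|D^2\varphi|\le1$ on $B_2$ and $u-\delta\varphi>0$ on $\partial B_2$. Since $u-\delta\varphi$ vanishes at $x_1$, for large $t$ the function $b_t^+-b_t^--\delta\varphi$ attains its minimum over $B_2$ at an interior point $z$.

Take the support functions at this $z$. Both $f_{r_0}-f^--\delta\varphi$ and $f^+-f^--\delta\varphi$ have a local minimum at $z$. The first gives $D^2f^-(z)\le(C_0+1)I$. Combined with $Qf^-(z)\ge-1$ and uniform ellipticity, this yields $|D^2f^-(z)|\le C_1$, with $C_1$ independent of $A$, $\delta$ and $t$. The second gives
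$$df^+-df^-=\delta\,d\varphi,\qquad D^2f^+-D^2f^-\ge\delta D^2\varphi\qquad\text{at }z.$$
By (5) and the Lipschitz bound on the coefficients,
$$2\varepsilon_t\ge Qf^+(z)-Qf^-(z)\ge\delta\big(a^{ij}(z,df^+)\varphi_{ij}-C_2|d\varphi|\big),$$
with $C_2$ independent of $A$, $\delta$ and $t$. For large $A$, the bracket has a positive lower bound on $B_2$ that is independent of $t$. Letting $t\to\infty$ gives a contradiction.

*Step 3: smoothness.* Now $b=b^+=b^-$ is semiconcave and semiconvex, hence $C^{1,1}_{\rm loc}$. Let $z$ be a point of twice differentiability. For $\delta>0$, let $\varphi$ be the second-order Taylor polynomial of $b$ at $z$ minus $\delta|\cdot-z|^2$. Then $b-\varphi$ has a strict local minimum at $z$, so $b_t^+-\varphi$ has local minima at points $z_t\to z$.

At $z_t$ we have $d\varphi=df^+\in K^\flat$ and $D^2\varphi\le D^2f^+$, so $Q\varphi(z_t)\le\varepsilon_t$. Letting $t\to\infty$ and then $\delta\to0$ gives $db(z)\in K^\flat$ and $Qb(z)\le0$. Dually, $Qb(z)\ge0$.

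Thus $db\in K^\flat$ everywhere, by continuity, and
$$a^{ij}(x,db)\,b_{ij}=-a^0(x,db)\qquad\text{almost everywhere.}$$
View this as a linear elliptic equation for $b\in W^{2,\infty}_{\rm loc}$. Its coefficients and right-hand side are locally Lipschitz. Interior regularity [GT, Theorem 9.19] gives $b\in C^{2,\alpha}_{\rm loc}$, and iteration gives $b\in C^\infty$.

*Step 4.* By Lemma 1, $\theta\equiv0$ for $b$. Since $\nu>0$, equation (2) forces $B_0=0$ and $\psi'(V)=0$. Then $\operatorname{tr}B=\theta+\psi'(V)=0$, so $B=0$. ∎

## 5. Proof of Theorem A

Let $O$ be the set of base points of calibrated vectors. It contains $\eta(0)$. The values of the field $V$ in Proposition 4 are calibrated, so $O$ is open. On $O$ the function $b$ is smooth and eikonal, with $D^VV=0$ and $\psi'(V)=0$.

**We claim that $O=M$.** It suffices to show that a smooth curve $\sigma:[0,1]\to M$ with $\sigma([0,1))\subset O$ has $\sigma(1)\in O$. In a chart about $\sigma(1)$, the vector $v_r=V(\sigma(r))$ solves
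$$\frac{d}{dr}v_r^i=-G^i_j(v_r)\,\dot\sigma^j.$$
By homogeneity the right side is bounded by $C|v_r|$. Gronwall's inequality shows that $v_r$ has a limit $v\in\overline\Omega$ as $r\to1$. Since $F(v)=1$, we have $v\in\mathcal U$. Also $db(\dot\sigma)=v_r^\flat(\dot\sigma)$ is bounded, so $b(\sigma(r))$ tends to some $b_0\in\mathbb R$.

For small $|s|$ and $\delta>0$, and for $r$ close to 1, we have $\gamma_{v_r}(s-\delta)\ll\gamma_v(s)\ll\gamma_{v_r}(s+\delta)$. Applying Lemma 3 to $v_r$ and letting $r\to1$ gives
$$b_0+s-\delta\le b^-(\gamma_v(s))\le b^+(\gamma_v(s))\le b_0+s+\delta.$$
So $v$ is calibrated, which proves the claim.

**The orbit space.** Let $\Phi$ be the local flow of $V$, and let $\pi:M\to\Sigma$ be the projection onto the space of orbits. The map $\pi$ is open, and $b(\Phi_sx)=b(x)+s$.

The orbit relation is closed. To see this, let $x_j\to x$ and $\Phi_{s_j}x_j\to y$ with $s_j\ge0$. Then $s_j\to s=b(y)-b(x)$. If $\Phi_sx$ is defined, it equals $y$. Otherwise the forward orbit of $x$ is an inextendible geodesic of length at most $s$. It lies in the closure of $J^+(p)\cap J^-(q)$ for any $p\ll x$ and $q\gg y$, contradicting (C).

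Hence $\Sigma$ is Hausdorff. Each orbit meets a level set of $b$ at most once, and transversally. Pieces of level sets therefore form a smooth atlas on $\Sigma$, and $(b,\pi):M\to\mathbb R\times\Sigma$ is an injective local diffeomorphism. Its image meets each $\mathbb R\times\{x\}$ in a nonempty interval.

Since $V$ is parallel for $g_V$, the tensor $g_V+db^2$ is flow-invariant. It is positive semidefinite with kernel $\mathbb RV$, so it equals $\pi^*h$ for a Riemannian metric $h$. Finally, $V(\psi\circ V)=\psi'(V)=0$, and $\mathfrak m=e^{-\psi_{\mathfrak m}\circ V}\mathrm{vol}_{g_V}$. ∎

## 6. Proof of Theorem B

Part (a) is immediate, because the orbits of $V$ are maximal timelike geodesics.

### Bounded Cartan tensor

**Lemma 5.** *(i) In any Finsler spacetime, (1) holds over each compact subset of $M$. In a Berwald spacetime it holds globally.*

*(ii) If (1) holds, there is $\delta=\delta(\Lambda)>0$ such that $v+w\in\Omega$ whenever $v\in\mathcal U$, $g_v(v,w)=0$ and $g_v(w,w)\le\delta^2$.*

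*Proof.* (i) Let $u\in\Omega$ have auxiliary norm 1, and let $g_u(u,w)=0$. Write $w=\bar w+su$, with $\bar w$ orthogonal to $u$ in the auxiliary metric. Then
$$C_u(w,w,w)=C_u(\bar w,\bar w,\bar w),\qquad g_u(w,w)=g_u(\bar w,\bar w)+\frac{g_u(u,\bar w)^2}{F(u)^2}.$$
Over a compact set, the first quantity is $O(|\bar w|^3)$. The second is at least a positive constant times $|\bar w|^2$. This is clear away from the light cone. Near a null vector $u_0$ it holds because $F(u)\to0$ and $g_{u_0}$ is positive definite on $\ker g_{u_0}(u_0,\cdot)/\mathbb Ru_0$. Since $g_{u/F(u)}=g_u$ and $C_{u/F(u)}=F(u)C_u$, we obtain (1).

In a Berwald spacetime, parallel transport identifies the tangent spaces linearly and preserves $L$ and $\Omega$. So the bound at one point holds everywhere.

(ii) Normalize $g_v(w,w)=1$ and put $f(s)=2L(v+sw)$, so that $(f,f',f'')(0)=(-1,0,2)$. As long as $f<0$, apply (1) at $u=v+sw$ to the component of $w$ that is $g_u$-orthogonal to $u$. This gives
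$$|f'''|\le2\Lambda|f|^{-1/2}\Big(\frac{f''}2+\frac{(f')^2}{4|f|}\Big)^{3/2}.$$
Hence $(f,f',f'')$ stays within $1/2$ of its initial value on an interval $[0,\delta]$ depending only on $\Lambda$. ∎

*Proof of (b).* We adapt Galloway's completeness argument [G], using timelike curves in place of geodesics. By Lemma 5, $\partial_t+w$ is future timelike at every point of $M$ whenever $w\in T\Sigma$ and $|w|_h\le\delta$.

Let $\sigma:[0,l]\to\Sigma$ be a unit-speed path from $x_0=\pi(\eta)$ to a given point $x$. The function $t_-$ is upper semicontinuous, hence bounded above on $\sigma$. For any $T>\sup t_-\circ\sigma$, consider
$$\xi(s)=\big(T+(l-s)/\delta,\ \sigma(s)\big).$$
This curve starts at a point $q$ of $\eta$, and it is past-directed timelike as long as it lies in $M$.

Suppose it first leaves $M$ at $s_1$, and put $x_1=\sigma(s_1)$. Then $t_+(x_1)\le T+(l-s_1)/\delta$. Choose $(t_1,x_1)\in M$ and $p\ll(t_1,x_1)$. For each $t\in[t_1,t_+(x_1))$ and all $s<s_1$ close to $s_1$, the point $(t,\sigma(s))$ lies in $I^+(p)$ and precedes $\xi(s)$ on its orbit. So the half-orbit $[t_1,t_+(x_1))\times\{x_1\}$ lies in the closure of $J^+(p)\cap J^-(q)$, contradicting (C).

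Thus $t_+(x)>T$ for all large $T$. So $t_+\equiv\infty$, and dually $t_-\equiv-\infty$.

Finally, if $\bar B$ is the closed $h$-ball of radius $r$ about $x_0$, then $\{0\}\times\bar B\subset J^+(\eta(-T))\cap J^-(\eta(T))$ for $T=(r+1)/\delta$. Under global hyperbolicity $\bar B$ is therefore compact. ∎

**Remark 6.** In the globally hyperbolic Berwald case with $N\notin[n,\infty)$, [COO] assumes a pointwise variant of (W). Their conclusion implies (W). Indeed, Lemma 2 does not use (W), and it shows that the limiting velocity in (W) is a value of $V$. The function $\mu$ is constant along the corresponding complete geodesic, so Fatou's lemma applies. Hence every spacetime covered by [COO, Theorem 1.1] satisfies the hypotheses of Theorem B(a) or (b).

### Weights that come from a measure

*Proof of (c).* We first derive the usual measure contraction inequality. Let $S\subset\Omega_p$ be a $\sigma$-compact set of vectors $w$ for which $\gamma_w|_{[0,1]}$ is defined and maximizing. Then
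$$\mathfrak m(\exp_p\lambda S)\ge\lambda^N\,\mathfrak m(\exp_pS),\qquad0<\lambda<1.\tag{6}$$
To see this, let $J$ be the Jacobian of $\exp_p$ with respect to Lebesgue measure and $\mathfrak m$. Along a unit-speed maximizer $\gamma_v$, the logarithmic derivative of $s^{n-1}J(sv)$ is the function $\theta$ of the radial field. It is at most $(N-1)/s$, by the dual of (3) with $\epsilon=1$. Hence $J(\lambda w)\ge\lambda^{N-n}J(w)$ on $S$. The map $\exp_p$ is injective on $\lambda S$, because maximizers have no corners. The area formula gives (6).

For $z\le y$, define the excess $e(z,y)=b(y)-b(z)-\tau(z,y)$. It is the integral of $db-F\ge0$ along a maximizer. It satisfies $e(p,y)\le e(p,z)+e(z,y)$ for $p\le z\le y$.

Fix $x\in M$ and a point $p\ll x$ on the orbit of $x$.

*Step 1. There is $\delta>0$ such that, for every $T'$, the set*
$$E=\{y:\tau(p,y)\ge1,\ e(p,y)\le\delta,\ b(y)\le T'\}$$
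*has finite measure.*

Consider a sequence of maximizers from $p$, of length at least 1, whose excess tends to zero. Any limit $w$ of their initial directions satisfies $db(w)=F(w)$, so it is the direction of $V(p)$. Hence, for small $\delta$, the initial unit velocities of the maximizers from $p$ to $E$ lie in a compact subset of $\mathcal U_p$. Their lengths are at most $T'-b(p)$. So $E=\exp_pS$ for a bounded set $S$ as in (6). For small $\lambda$ the set $\exp_p\lambda S$ is relatively compact, and (6) gives $\mathfrak m(E)<\infty$.

*Step 2.* Choose a compact neighbourhood $U\subset I^+(p)$ of $x$ on which $e(p,\cdot)\le\delta/2$. Fix $T\ge2$, and let $A$ be the compact set of $z\in U$ for which $\Phi_Tz$ is undefined. We show that $\mathfrak m(A)=0$.

For large $t$, let $A_t$ be the set of points $\zeta(\ell T/t)$, where $\zeta:[0,\ell]\to M$ ranges over the unit-speed maximizers from points $z\in A$ to $\eta(t)$. The dual of (6) gives
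$$\mathfrak m(A_t)\ge(1-T/t)^N\,\mathfrak m(A).\tag{7}$$
Uniformly on $A$, we have $e(z,\eta(t))=b_t^+(z)-b(z)\to0$ and $\ell T/t\to T$. Hence $A_t\subset E$ for a fixed $T'$ and all large $t$.

The sets $A_t$ eventually miss every compact set. Otherwise there are $t_j\to\infty$ and maximizers $\zeta_j$ with $\zeta_j(0)\to z\in A$ and $\zeta_j(s_j)\to y$, where $s_j\to T$. By Lemma 2, $\dot\zeta_j(0)\to V(z)$. The forward orbit of $z$ has length at most $T$, so it lies in $J^+(p)\cap J^-(q)$ for any $q\gg y$. This contradicts (C).

Since $\mathfrak m(E)<\infty$, it follows that $\mathfrak m(A_t)\to0$. By (7), $\mathfrak m(A)=0$.

As $x$ and $T$ were arbitrary, almost every point of $M$ has a future-complete orbit, and dually a past-complete one. By Fubini's theorem, $t_\pm=\pm\infty$ almost everywhere on $\Sigma$.

*Step 3: $n=2$.* The hypotheses pass to the universal cover. The field $V$ of the cover is the lift of $V$, since both are parallel and they agree on a lift of $\eta$. So we may assume that $M$ is simply connected. Since $\pi$ is a submersion with connected fibres, $\Sigma$ is then an open interval.

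Suppose $t_+(x_1)<\infty$. Choose $x_2$ with a complete orbit such that $x_1$ lies between $x_2$ and $\pi(\eta)$. Since $t$ increases along causal curves, no causal curve from $(t_+(x_1)+1,x_2)$ can reach $\eta$. This contradicts the finiteness of $b$. The past is dual. ∎

## 7. Proof of Theorem C

We first take $n=2$. We keep the geodesic flow on the unit tangent bundle of the Minkowski plane, but change the foliation whose leaves are the points of spacetime. Describing a Finsler surface by such a Legendrian foliation follows Bryant [B].

Let $L_0$ be the Minkowski Lagrangian on $\mathbb R^2\ni(t,x)$. Put
$$Z=\{t\ge0,\ x\ge0\},\qquad M=\mathbb R^2\setminus Z.$$
On $\mathbb R^3\ni(t,x,\phi)$ define
$$u=t\cosh\phi+x\sinh\phi,\qquad y=t\sinh\phi+x\cosh\phi,$$
$$\alpha=\cosh\phi\,dt+\sinh\phi\,dx=du-y\,d\phi,$$
$$R=\cosh\phi\,\partial_t-\sinh\phi\,\partial_x,\qquad Y=-\sinh\phi\,\partial_t+\cosh\phi\,\partial_x,\qquad E=\partial_\phi-uY.$$
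Then $R$ is the Reeb field of $\alpha$, and it equals $\partial/\partial u$ in the coordinates $(u,y,\phi)$. The fields $E$ and $Y$ span $\ker\alpha$ and commute with $R$. The symbol $\partial_\phi$ always refers to the coordinates $(t,x,\phi)$.

### Step 1: the prescribed curvature

There is a nonnegative $\kappa_0\in C_c^\infty(0,1)$ with the following two properties.

1. For every $\chi\in[0,1]$, the solution of $f''+\chi\kappa_0f=0$ with $f(0)=0$, $f'(0)=1$ is positive on $(0,\infty)$.
2. The solution of $p''+\kappa_0p=0$ with $p(0)=1$, $p'(0)=0$ is negative on $[1,\infty)$.

Indeed, start with any such bump satisfying $0<\int\kappa_0<1$. While $f\ge0$ we have $f(u)\le u$, and so $f'\ge1-\int\kappa_0>0$. This gives property 1. The function $p$ is nonconstant and is concave while positive, so it has a zero. It is negative afterwards, because $(p/f)'=-f^{-2}$ when $\chi=1$. Replacing $\kappa_0(u)$ by $l^2\kappa_0(lu)$ with $l$ large gives property 2 and preserves property 1.

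For $j\ge1$ put $\phi_j=4^{-j}$ and $I_j=(\phi_j/2,2\phi_j)$. These intervals are disjoint. Choose smooth functions $\chi_j(\phi,y)\in[0,1]$, compactly supported in $I_j\times(-2/j,j+1)$ and equal to 1 on $\{\phi_j\}\times[-1/j,j]$. Set
$$\kappa=\sum_j\chi_j(\phi,y)\,j^2\kappa_0(ju+2)\ge0.$$
For fixed $(y,\phi)$, let $p$ and $q$ solve $f_{uu}+\kappa f=0$, with $p=1$ and $q=u$ for $u\le-2$. Their Wronskian is $pq_u-qp_u=1$. Define
$$W=pE+qY=p\,\partial_\phi+kY,\qquad k=q-up.$$

We have $W=\partial_\phi$ outside the sets $S_j=\{(\phi,y)\in\operatorname{supp}\chi_j,\ u\ge-2/j\}$. As $j\to\infty$, these sets accumulate only on $Z\times\{0\}$. So $W$ is smooth off $Z\times\{0\}$. It equals $\partial_\phi$ near $M\times\{0\}$, for $\phi<0$, and for $\phi\ge1/2$.

Property 2 gives
$$p<0\quad\text{on }\{\phi=\phi_j,\ u\ge-1/j,\ -1/j\le y\le j\}.\tag{8}$$
We also have
$$k\ge0\ \text{ everywhere},\qquad k>0\ \text{ where }p\le0.\tag{9}$$
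To prove (9), it suffices to take $\phi\in I_j$ and $u>u_j:=-2/j$. By property 1, $f=q-u_jp$ is positive there. If $p\le0$, then $k=f-(u-u_j)p>0$. If $p(u)>0$, then $p>0$ on $[u_j,u]$, since $p/f$ decreases. By concavity $p\le1$ on this interval. So $(q/p)_u=p^{-2}\ge1$, which gives $q/p\ge u$ and $k\ge0$.

### Step 2: the orbits of $W$

Along an orbit,
$$\dot\phi=p,\qquad\dot x=k\cosh\phi,\qquad\dot t=-k\sinh\phi,\qquad(t+x)^{\displaystyle\cdot}=ke^{-\phi}.\tag{10}$$
Consider a forward orbit while it lies in the slab $\{\phi\in I_j\}$. There $x$ is nondecreasing and $|\dot t|\le\dot x$. The point $(t,x)$ moves only within $S_j$, where $x=y\cosh\phi-u\sinh\phi$ is bounded above. So the orbit stays in a compact set. By (9), $W(\phi+Ax)$ has a positive lower bound on this set when $A$ is large. Hence the orbit leaves the slab in finite time. It leaves through the upper face, since $W=\partial_\phi$ near both faces.

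The orbit through $(z,0)$, for $z\in M$, enters $\{\phi>0\}$ as a vertical segment and then has only finitely many slabs left to cross. It is therefore complete, with $\phi\to\pm\infty$ at its two ends, and it meets $\{\phi=0\}$ once. These orbits fill an open set $\mathcal N$, which the flow identifies with $M\times\mathbb R$. Let $\Pi:\mathcal N\to M$ be the projection.

Let $(P(z),1)$ be the point where the orbit of $z$ meets $\{\phi=1\}$. Then $P:M\to\mathbb R^2$ is a local diffeomorphism. Put
$$\sigma=t-x,\qquad\rho=(t+x)\circ P.$$

**Claim.** *If $z_i\in M$ and $z_i\to z_*\in\partial Z$, then $\rho(z_i)\to\infty$.*

Suppose instead that $\rho(z_i)$ is bounded above along a subsequence. By (9) and (10), $t$ and $x$ are then uniformly bounded along the orbits of the $z_i$. Before such an orbit first reaches $\phi=\phi_j$, we have $|\dot t|\le\phi_j\dot x$. So at the first point where $\phi=\phi_j$,
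$$u\ge t(z_i)-C\phi_j,\qquad x(z_i)-C\phi_j\le y\le C,$$
with $C$ independent of $i$ and $j$. Choose $j\ge C$ with $C\phi_j\le1/(2j)$, and then $i$ with $t(z_i),x(z_i)\ge-1/(2j)$. By (8), $\dot\phi<0$ at that point. This is impossible at a first arrival from below, and the claim follows.

### Step 3: the Finsler structure

Since $\alpha(W)=0$, each point of $\mathcal N$ determines a covector $\omega$ on $M$ by $\alpha=\omega\circ d\Pi$. It also determines a vector $v=d\Pi(R)$. Along the orbit over $z$ we obtain curves $\omega(s)\in T_z^*M$ and $v(s)\in T_zM$.

Put $\beta=\mathcal L_W\alpha=p\,dy-q\,d\phi$. The forms $\alpha,\beta$ span the annihilator of $W$, and $\beta(R)=0$. Moreover $(\mathcal L_W\beta)(W)=0$ and
$$(\mathcal L_W\beta)(R)=\beta([R,W])=pq_u-qp_u=1.$$
Hence, for some smooth function $\lambda$,
$$\ddot\omega=\omega+\lambda\dot\omega,\qquad\omega(v)=1,\quad\dot\omega(v)=0,\quad\omega(\dot v)=0,\quad\dot\omega(\dot v)=-1.\tag{11}$$

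For fixed $w\in T_zM$, the function $f(s)=\omega(s)(w)$ satisfies $(e^{-\int\lambda}\dot f)^{\displaystyle\cdot}=e^{-\int\lambda}f$. Therefore
$$f(s_0)>0,\ \dot f(s_0)\ge0\quad\Longrightarrow\quad f>0,\ \dot f>0\ \text{ on }(s_0,\infty),\tag{12}$$
and symmetrically for $s<s_0$. Taking $w=v(s_0)$ gives
$$\omega(s)(v(s_0))>1\qquad\text{for }s\ne s_0.\tag{13}$$

By (13), applied in both orders, different values of $s$ give different rays $\mathbb R_+v(s)$. By (11), $v$ and $\dot v$ are independent. So $(r,\xi)\mapsto rv_\xi$ is a diffeomorphism from $\mathbb R_+\times\mathcal N$ onto an open conic set $\Omega\subset TM$. Define $F(rv)=r$ and $L=-F^2/2$ on $\Omega$. By (11), the fibre derivative of $F$ at $v$ is $\omega$, and
$$g_v=-\omega\otimes\omega+\dot\omega\otimes\dot\omega.$$
This is Lorentzian.

We now identify the cone. For $\phi\le0$ we have $\omega-\dot\omega=e^{-\phi}d\sigma$, and for $\phi\ge1$ we have $\omega+\dot\omega=e^\phi d\rho$. By (12) and its symmetric version, $d\sigma$ and $d\rho$ are positive on $\Omega$. Applying (12) to $w=\partial_t+\partial_x$ gives
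$$d\rho(\partial_t+\partial_x)>0,\tag{14}$$
so $d\sigma$ and $d\rho$ are independent. As $s\to-\infty$ and $s\to+\infty$, the direction of $v(s)$ tends to $\ker d\sigma$ and $\ker d\rho$ respectively. Therefore
$$\Omega=\{d\sigma>0,\ d\rho>0\}.$$
Near the two edges of this cone, $L$ equals the Lorentzian quadratic forms $L_0$ and $P^*L_0$ respectively.

Minguzzi's extension theorem [M4, Theorem 1] concerns a smooth Lorentz–Finsler Lagrangian on a bundle of sharp convex cones. It states that if the Lagrangian extends smoothly to the boundary of the cones, with $L=0$, $dL\neq0$ and Lorentzian Hessian there, then it extends to a smooth Lorentz–Finsler Lagrangian on $TM\setminus0$. So $(M,L)$ becomes a Finsler spacetime with future cone $\Omega$. The choice of extension plays no role.

### Step 4: verification

**Curvature.** The map $v:\mathcal N\to\mathcal U$ is a diffeomorphism that pulls the Hilbert contact form back to $\alpha$. So it sends $R$ to the geodesic spray. The $R$-invariant fields $E,Y\in\ker\alpha$ then project to normal Jacobi fields. Their components along the unit normal $-\dot v$ are $\beta(E)=-q$ and $\beta(Y)=p$. In dimension two the unit normal is parallel along geodesics. Since $p$ and $q$ solve $f_{uu}+\kappa f=0$ and have no common zero, the Jacobi equation gives $\mathrm{Ric}(v)=\kappa\ge0$.

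**Global hyperbolicity.** Each line $\{\sigma=\text{const}\}$ meets $M$ in a half-line with future endpoint on $\partial Z$. Along it, $\rho$ has positive derivative by (14), and tends to $+\infty$ at that endpoint by the Claim. At the other end $\rho\to-\infty$, because $P$ is the identity on $\{t\le-2,\ x\le0\}$. So $(\sigma,\rho):M\to\mathbb R^2$ is a diffeomorphism, and it sends each cone to the positive quadrant. Thus $M$ has the causal structure of the whole Minkowski plane and is globally hyperbolic.

**The line.** At $\phi=0$ we have $\omega=dt$ and $v=\partial_t$. By (13), $F\le dt$ on $\overline\Omega$, with equality at $\partial_t$. Hence $\eta(t)=(t,-1)$ is a line, and Theorem A applies with $\psi=0$.

**Failure of splitting.** In a neighbourhood of the section $\partial_t$ we have $L=L_0$, so $\partial_t$ is parallel. The field $V$ is also parallel, and it agrees with $\partial_t$ along $\eta$. By uniqueness for the parallel transport equation, $V=\partial_t$. Therefore
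$$(M,g_V)=(\mathbb R^2\setminus Z,\,-dt^2+dx^2).$$
This is not isometric to any product $(\mathbb R\times\Sigma,-dt^2+h)$. Indeed, every timelike straight line through $(-1,2)$ meets $Z$, so that point lies on no complete timelike geodesic of $g_V$.

**Higher dimensions.** On $M\times\mathbb R^{n-2}$, take $L(v)+\frac12|w|^2$ on the cone $\{v\in\Omega,\ |w|<F(v)\}$, and extend it by [M4, Theorem 1]. Its Ricci curvature is $\mathrm{Ric}(v)\ge0$. We have $(z,a)\le(z',a')$ exactly when $z\le z'$ and $|a-a'|\le\tau(z,z')$, so the product is globally hyperbolic. The last two paragraphs apply unchanged. ∎
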